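\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\JI}{\mathbf{JI}}
\newcommand{\JM}{\mathbf{JM}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\cO}{\mathcal O}
\newcommand{\jc}{\mathcal J}
\newcommand{\hc}{\mathcal H}
\newcommand{\CC}{\mathbb C}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sP}{\mathsf P}

\begin{document}

\title{Intersections of Verma modules and preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

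\begin{abstract}
We prove, in all types, the conjecture of Ko, Mazorchuk and Mr{\dj}en that expresses each Verma module in the principal block as an intersection of Verma modules indexed by join-irreducible elements of the Bruhat order. We show that all joins are realized by intersections exactly in the classical types and in type $G_2$. We also compute the first extension from a simple module to a Verma module in terms of walks in a Dynkin preprojective algebra. The formula disproves their conjecture that join-irreducible elements give simple socles in type $E$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathfrak g$ be a complex simple Lie algebra of rank at least two, with a chosen triangular decomposition. Denote by $(W,S)$ its Weyl group, by $w_0$ the longest element and by $\cO_0$ the principal block of category $\cO$. For $w\in W$, write $\Delta_w$ for the Verma module of highest weight $w\cdot 0$ and $L_w$ for its simple top. There is a unique copy of $\Delta_w$ in $\Delta_e$, and $\Delta_w\subseteq\Delta_x$ holds exactly when $w\geq x$ in the Bruhat order. It follows that $\bigcap_{x\in U}\Delta_x=\Delta_w$ implies $w=\bigvee U$, for any $U\subseteq W$.

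Ko, Mazorchuk and Mr{\dj}en \cite{KMM2} studied the converse. They deduced it in type $A$ from \cite{KMM1}, found a counterexample in type $E_6$, and conjectured that it always holds for one particular join expression of $w$.

To describe this expression, let $\JI$ be the set of \emph{join-irreducible} elements, that is, those $x$ which are not the join of a subset of $W\setminus\{x\}$. Let $\JI(w)$ consist of the $x\in\JI$ below $w$ whose left and right descents are, respectively, left and right descents of $w$. The set of maximal elements of $\JI(w)$ is denoted by $\JM(w)$. Its subset $\JM''(w)$ consists of the elements which are maximal among all join-irreducible elements below $w$.

\begin{thmx}\label{A}
For every $w\in W$, we have
\[
\Delta_w=\bigcap_{x\in\JM(w)}\Delta_x=\bigcap_{x\in\JM''(w)}\Delta_x .
\]
Moreover, $w$ is join-irreducible if and only if $\Delta_w\neq\bigcap_{z<w}\Delta_z$.
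\end{thmx}

The first equality is \cite[Conjecture~4.1]{KMM2}, which is established there in types $A$ and $G_2$ and checked by computer for small ranks in type $B$. The second gives $w=\bigvee\JM''(w)$, answering a question at the end of \cite[Section~3]{KMM2}. The semisimple case follows by taking outer tensor products.

One point about the earlier work needs care. The arXiv version of \cite{KMM2}, to which we refer throughout, also asserts that the maps $\soc\Delta_e/\Delta_w\to\soc\Delta_e/\Delta_x$, for $x\in\JM(w)$, have no common kernel. Every nonzero submodule meets the socle, so this assertion is in fact equivalent to the conjecture. The argument for it in \cite[Subsection~4.4]{KMM2} selects join-irreducible elements without showing that they lie below $w$. We do not use the assertion, and Theorem~\ref{A} supplies a proof of it.

Our second result settles \cite[Question~4.9]{KMM2} for every type.

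\begin{thmx}\label{B}
The implication $w=\bigvee U\Rightarrow\Delta_w=\bigcap_{x\in U}\Delta_x$ holds for all $U\subseteq W$ if and only if $\mathfrak g$ is of type $A$, $B$, $C$, $D$ or $G_2$.
\end{thmx}

We turn to the spaces $\Ext^1(L_u,\Delta_w)$. They are known for $u=w_0$, and they vanish for all other $u$ outside the penultimate two-sided cell $\jc$, see \cite{Ma,KMM1,KMM2}. For $u\in\jc$, they are computed in type $A$ in \cite{KMM1}. In other types, \cite{KMM2} gives upper bounds and treats most join-irreducible $w$.

For $s\in S$, the elements of $\jc$ with left ascent $s$ are the vertices of a simply laced Dynkin diagram $\Gamma_s$, see Subsection~\ref{ss:cell}. We colour each vertex by its unique right ascent. Let $\Pi_s$ be the preprojective algebra of $\Gamma_s$. Write $*$ for the Demazure product and $w_{\hat t}$ for the longest element of the subgroup $W_{\hat t}$ generated by $S\setminus\{t\}$. For a walk $p$ in $\Gamma_s$ whose vertices have colours $i_0,\dots,i_k$, put
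\[
x(p)=w_0\,(w_{\hat\imath_0}*\cdots*w_{\hat\imath_k}).
\]
Finally, let $\sP_u(w)\subseteq\Pi_s$ be the span of all walks $p$ from $sw_0$ to $u$ with $x(p)\leq w$.

\begin{thmx}\label{C}
Let $w\in W$, and let $u\in\jc$ have left ascent $s$ and right ascent $t$. The space $\Ext^1(L_u,\Delta_w)\cong\Hom(L_u,\Delta_e/\Delta_w)$ is zero unless $sw<w$ and $wt<w$. In that case,
\[
\Ext^1(L_u,\Delta_w)^*\cong \sP_u(w)\big/\big(\sP_u(sw)+\sP_u(wt)\big).
\]
Walks of length $k$ account for the copies of $L_u$ in degree $\ell(w_0)-1-k$ in the socle of $\Delta_e/\Delta_w$.
\end{thmx}

In types $ADE$, this says that the socle of $\Delta_e/\Delta_w$ is the bimodule socle of $\Pi/I_w$. Here $\Pi$ is the preprojective algebra of $\mathfrak g$ and $I_w$ is the usual ideal attached to $w$, see Proposition~\ref{bimod}.

It is conjectured in \cite[Subsection~5.6]{KMM2} that, in type $E$, the socle of $\Delta_e/\Delta_w$ is simple for all $w\in\JI$. This fails, but it becomes true if we keep only the highest degree.

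\begin{thmx}\label{D}
\leavevmode
\begin{enumerate}
\item[(a)] In each of the types $E_6$, $E_7$ and $E_8$, the element $w=s_2s_4s_5s_6s_3s_4s_5s_1s_3s_4s_2$ (Bourbaki labelling) is join-irreducible, and $\soc\Delta_e/\Delta_w$ is not simple.
\item[(b)] In types $ADE$, the highest degree component of $\Delta_e/\Delta_w$ is simple for every $w\in\JI$.
\item[(c)] In types $ADE$, the set $\JI$ is the union, over all walks $p$ in the Dynkin diagram which are nonzero in $\Pi$, of the sets of minimal elements of $\{x(q)\mid q\text{ a walk in }\CC^\times p\}$.
\end{enumerate}
\end{thmx}

The element in (a) has $\JM(w)=\{w\}$. So the bound $\dim\Ext^1(L_u,\Delta_w)\leq|{}_s\JM_t(w)|$ stated in the introduction of \cite{KMM2} also fails in type $E$. Part (c) is a uniform description of $\JI$, which Geck and Kim \cite{GK} determined case by case.

The reduction to the cell $\jc$ is due to \cite{KMM1,KMM2}. Our main step is to identify the $\jc$-part of $\Delta_e$ with a sum of injective modules over preprojective algebras. The submodules $\Delta_w$ then become the submodules familiar from \cite{BIRS,GLS,Mi}, whose inclusions were related to the Bruhat order in \cite{ORT}. These submodules are spanned by walks, and the walks produce the join-irreducible elements. For Theorem~\ref{C} we also use a semisimplicity theorem of Losev \cite{Lo}.

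Section~\ref{s2} collects preliminaries, and Section~\ref{s3} constructs the preprojective model. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{s4}, and Theorems~\ref{C} and~\ref{D} in Section~\ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{The Bruhat order}\label{ss:bruhat}

For $t\in S$, put $w*t=\max\{w,wt\}$ and $w\triangleleft t=\min\{w,wt\}$. The first operation extends to the Demazure product, which is associative and monotone in both arguments. We have $(w_0v)\triangleleft t=w_0(v*t)$.

An element $b$ is join-irreducible if and only if some $y\in W$ satisfies
\begin{equation}\label{ji}
y\geq z\ \text{ for all }z<b,\qquad y\not\geq b.
\end{equation}
Each join-irreducible element has exactly one left and one right descent. In types $A$, $B$, $C$ and $G_2$, the order is \emph{dissective}: for each $b\in\JI$, there is a greatest element which is not above $b$. See \cite{LS,GK} for these facts.

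A standard parabolic subgroup $W_I$ has a greatest element below any given $w\in W$, namely the Demazure product of the letters from $I$ in a reduced word for $w$. Hence joins in $W_I$ are joins in $W$. By \eqref{ji}, join-irreducible elements of $W_I$ remain join-irreducible in $W$.

\subsection{The penultimate cell}\label{ss:cell}

The cell $\jc$ consists of the elements $vw_0$, where $v\neq e$ has a unique reduced word, see \cite{Lu,KMMZ}. Each element of $\jc$ has one left and one right ascent. We write ${}^s\hc^t$ for the set of those with left ascent $s$ and right ascent $t$.

The vertices of $\Gamma_s$ are the $vw_0\in\jc$ for which the word of $v$ starts with $s$. Two vertices are adjacent if one word is obtained from the other by appending a letter. The vertices of colour $t$ form the set ${}^s\hc^t$, and adjacent vertices have non-commuting colours.

In types $ADE$, the colouring identifies $\Gamma_s$ with the Dynkin diagram. In types $B_n$ and $C_n$, the graph $\Gamma_s$ has type $A_{2n-1}$ or $D_{n+1}$. In types $F_4$ and $G_2$, it has type $E_6$ and $A_5$, respectively.

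\subsection{Category $\cO$}\label{ss:O}

We identify $\cO_0$ with the category of modules over its basic Koszul algebra $A$, see \cite{BGS}. The primitive idempotents are $e_u$, the projectives are $P_u=Ae_u$, and $\dim e_{u'}A_1e_u$ is the Kazhdan--Lusztig coefficient $\mu(u,u')$. We grade $\Delta_e$ so that its top has degree zero. All $\Delta_w$ are graded submodules, and the socle $e_{w_0}\Delta_e$ is one-dimensional of degree $\ell(w_0)$.

The wall-crossing functor $\theta_t$ is exact and self-adjoint. Its adjunction morphisms $\iota\colon\mathrm{Id}\to\theta_t$ and $\pi\colon\theta_t\to\mathrm{Id}$ have degree one. We use the following standard facts, see \cite{Hu,St}.
\begin{enumerate}
\item[(O1)] We have $\theta_tL_u=0$ if and only if $ut>u$. The kernel of $\iota_K$ is the largest submodule of $K$ killed by $\theta_t$, and the cokernel of $\pi_K$ is the largest such quotient.
\item[(O2)] The image of $\pi_{\Delta_w}$ is $\Delta_{w*t}$. If $wt>w$, then $0\to\Delta_w\xrightarrow{\iota}\theta_t\Delta_w\xrightarrow{\pi}\Delta_w$ is exact.
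\item[(O3)] If $ut>u$, then $\theta_tP_u\cong\bigoplus_{u't<u'}P_{u'}^{\oplus\mu(u,u')}$, as graded modules.
\item[(O4)] If $rw>w$, every composition factor $L_u$ of $\Delta_w/\Delta_{rw}$ has $ru>u$. The same holds on the right.
\end{enumerate}
Let $u\in{}^s\hc^t$. By the description of $\mu$ in \cite[Subsection~2.2]{KMM2}, the $u'$ in (O3) are the neighbours of $u$ in $\Gamma_s$, together with $w_0$ if $u=sw_0$. Each occurs once. By (O4), the space $e_u\Delta_w$ depends only on the double coset $W_{\hat s}wW_{\hat t}$.

\begin{proposition}[{\cite[Subsection~2.2]{KMM1}, \cite[Subsection~2.3]{KMM2}}]\label{soc}
If $L_u$ is a submodule of $\Delta_e/\Delta_w$, then $u\in{}^s\hc^t$ for some $s,t\in S$ with $sw<w$ and $wt<w$.
\end{proposition}

In particular, a submodule $K\subseteq\Delta_e$ lies in $\Delta_w$ as soon as $e_uK\subseteq e_u\Delta_w$ for all $u\in\jc$. Together with (O1) and (O4), the proposition also gives:
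\begin{enumerate}
\item[(O5)] The largest submodule of $\Delta_e/\Delta_w$ killed by $\theta_t$ is $\Delta_{w\triangleleft t}/\Delta_w$.
\end{enumerate}

\subsection{Preprojective algebras}

Let $\Gamma$ be a simply laced Dynkin diagram. Its preprojective algebra $\Pi$ is spanned by the walks $(u_0,\dots,u_k)\in e_{u_0}\Pi e_{u_k}$, multiplied by concatenation and graded by length. The defining relations are $\sum_{u'\sim u}(u,u',u)=0$, one for each vertex $u$. Reversal $p\mapsto\bar p$ is an anti-automorphism.

The algebra $\Pi$ is finite dimensional and self-injective. For a $\Pi$-module $M$ and the simple module $S_u$, the space $\Ext^1_\Pi(S_u,M)$ is the middle homology of
\begin{equation}\label{mesh}
e_uM\longrightarrow\bigoplus_{u'\sim u}e_{u'}M\longrightarrow e_uM .
\end{equation}
See \cite{BBK} for these facts.

For $\Pi=\Pi_s$, let $1_t$ be the sum of the $e_u$ over the vertices of colour $t$, and put $I_t=\Pi(1-1_t)\Pi$.

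\section{Verma modules and preprojective algebras}\label{s3}

\subsection{The model}

Fix $s\in S$ and put $\Pi=\Pi_s$,
\[
M=\bigoplus_{u\in\Gamma_s}e_u\Delta_e,\qquad N(w)=\bigoplus_{u\in\Gamma_s}e_u\Delta_w .
\]
These spaces inherit the grading of $\Delta_e$. By (O4), $N(w)$ depends only on $W_{\hat s}w$.

\begin{proposition}\label{model}
Suitably normalized elements of $A_1$ make $M$ a graded $\Pi$-module. It is the injective hull of $S_{sw_0}$, with socle in degree $\ell(w_0)-1$. For all $w\in W$ and $t\in S$, we have
\begin{equation}\label{rec}
N(w*t)=I_tN(w),\qquad N(w\triangleleft t)=\{m\in M\mid I_tm\subseteq N(w)\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be a vertex of colour $t$, and let $u'$ run over the elements occurring in (O3). Self-adjointness gives an isomorphism $e_u\theta_tK\cong\bigoplus_{u'}e_{u'}K$, natural in $K\in\cO_0$. By Yoneda's lemma, $\iota$ and $\pi$ become
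\begin{equation}\label{adj}
e_uK\xrightarrow{(a_{u'})}\bigoplus_{u'}e_{u'}K\xrightarrow{(b_{u'})}e_uK,
\end{equation}
where $a_{u'}$ and $b_{u'}$ lie in the one-dimensional spaces $e_{u'}A_1e_u$ and $e_uA_1e_{u'}$.

These elements are nonzero. Indeed, let $K$ be the non-split extension with top $L_u$ and socle $L_{u'}$. Then $\iota_K$ is injective by (O1), so $a_{u'}\neq0$. The dual extension gives $b_{u'}\neq0$.

Take $K=\Delta_e$. By (O2), the first map in \eqref{adj} is injective and its image is the kernel of the second. The element $b_{w_0}$, if present, acts as zero, because $e_{w_0}\Delta_e$ is the socle. Hence \eqref{adj} remains a complex, exact in the middle, after the summand indexed by $w_0$ is deleted.

We thus have, at each vertex, a preprojective relation with nonzero coefficients. As $\Gamma_s$ is a tree, we can make all coefficients equal to $1$ by rescaling arrows and relations, working outwards from one vertex. Then $M$ is a $\Pi$-module, and \eqref{adj} with the summand $w_0$ deleted is isomorphic to \eqref{mesh}. Therefore $M$ is injective.

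The first map in \eqref{adj} embeds $e_u\soc M$ into $e_{w_0}\Delta_e$ if $u=sw_0$, and shows that $e_u\soc M=0$ otherwise. Since $M\neq0$, its socle is as claimed.

Both equalities in \eqref{rec} hold at the vertices of colour different from $t$, by (O4). At a vertex of colour $t$, the first follows from (O2) and \eqref{adj} for $K=\Delta_w$. The second follows from (O5) and \eqref{adj} for $K=\Delta_e/\Delta_w$, since $e_{w_0}K=0$.
\end{proof}

As $\Pi$ is self-injective, $M$ is also an indecomposable projective module. Choose a homogeneous generator $m_0$, supported at a vertex $u_{\rm top}$. For $r\neq s$ we have $I_rM=N(r)=M$, so $u_{\rm top}$ has colour $s$. The dual module $M^*\cong e_{sw_0}\Pi$ has a homogeneous generator $\lambda_0$, supported at $sw_0$. The colour of this vertex is $w_0sw_0$.

\begin{lemma}\label{order}
Suppose that $1_tN(y)\subseteq 1_tN(x)$. If $x$ is shortest in $W_{\hat s}xW_{\hat t}$, or if $y$ is longest in $W_{\hat s}yW_{\hat t}$, then $x\leq y$.
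\end{lemma}

\begin{proof}
Let $x'$ be the shortest element of $W_{\hat s}xW_{\hat t}$. By Proposition~\ref{soc}, the socle of $\Delta_e/\Delta_{x'}$ involves only $L_u$ with $u\in{}^s\hc^t$. For such $u$ we have $e_u\Delta_y\subseteq e_u\Delta_{x'}$. So the image of $\Delta_y$ in $\Delta_e/\Delta_{x'}$ is zero, that is, $x'\leq y$. If $y$ is longest, then $x\leq w_{\hat s}*x'*w_{\hat t}\leq w_{\hat s}*y*w_{\hat t}=y$.
\end{proof}

\subsection{Walks}

A \emph{layer} of type $(s,t)$ and degree $d$ is a space $V=1_tM_d$. We write $V(w)=V\cap N(w)$. Note that $V(w)\subseteq V(z)$ for $z\leq w$.

For a walk $p$ starting at $u_{\rm top}$, put $m_p=\bar p\,m_0$. For a walk $p$ starting at $sw_0$, put $\lambda_p=\lambda_0p$. Given a word $\bi=(i_0,\dots,i_k)$ in $S$, let $Y_\bi$ and $X_\bi$ be the spans of those $m_p$ and $\lambda_p$, respectively, for which $p$ has colour word $\bi$. Put
\[
y(\bi)=w_{\hat\imath_0}*\cdots*w_{\hat\imath_k},\qquad x(\bi)=w_0\,y(\bi).
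\]
We call $\bi$ a \emph{$Y$-word for $V$} if $0\neq Y_\bi\subseteq V$, and an \emph{$X$-word for $V$} if $0\neq X_\bi\subseteq V^*$.

\begin{proposition}\label{walks}
Let $V$ be a layer of type $(s,t)$ and degree $d$.
\begin{enumerate}
\item[(a)] If $\bi$ is a $Y$-word for $V$, then $y(\bi)$ is longest in its $(W_{\hat s},W_{\hat t})$-double coset, $N(y(\bi))\subseteq M_{\geq d}$, and $V(y(\bi))=Y_\bi$.
\item[(b)] If $\bi$ is an $X$-word for $V$, then $x(\bi)$ is shortest in its $(W_{\hat s},W_{\hat t})$-double coset, $N(x(\bi))\supseteq M_{>d}$, and $V(x(\bi))=X_\bi^\perp$.
\item[(c)] For every $w\in W$, we have
\[
V(w)=\sum_{y(\bi)\geq w}Y_\bi,\qquad V(w)^\perp=\sum_{x(\bi)\leq w}X_\bi,
\]
where the sums run over the $Y$-words and the $X$-words for $V$, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $N(e)=M$ and $N(w_0)=0$. So \eqref{rec} gives, for $v=t_1*\cdots*t_l$,
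\begin{equation}\label{prod}
N(v)=I_{t_l}\cdots I_{t_1}m_0,\qquad N(w_0v)^\perp=\lambda_0I_{t_1}\cdots I_{t_l}.
\end{equation}

Put $J_i=\Pi1_i\Pi$. The product $\prod_{r\neq i}I_r$, in any order, contains the idempotent $1_i$ and is contained in $J_i+\rad\Pi$. Hence all its high powers equal $J_i$. The Demazure product of the corresponding long sequence of simple reflections is $w_{\hat\imath}$. Therefore
\[
N(y(\bi))=J_{i_k}\cdots J_{i_0}m_0,\qquad N(x(\bi))^\perp=\lambda_0J_{i_0}\cdots J_{i_k}.
\]
Consecutive letters of $\bi$ are distinct. So these spaces are spanned by the $m_p$, respectively the $\lambda_p$, for which the colour word of $p$ contains $\bi$ as a subsequence. Such a walk either has colour word $\bi$ or has length greater than $k$.

This proves (a) and (b), except for the claims about double cosets. Those hold because $y(\bi)$ is longest in $W_{\hat\imath_0}y(\bi)W_{\hat\imath_k}$, where $i_k=t$, and $i_0$ is $s$ in (a) and $w_0sw_0$ in (b).

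The inclusions $\supseteq$ in (c) follow from (a) and (b). For the converse, let $t_1\cdots t_l$ be a reduced word for $v$. The spaces in \eqref{prod} are spanned by the $m_p$, respectively the $\lambda_p$, for walks $p=(u_0,\dots,u_k)$ admitting indices $j_1\leq\dots\leq j_l$ such that the colour of $u_{j_a}$ is not $t_a$. Let $\bi$ be the colour word of such a walk. Then $t_1\cdots t_l$ is a concatenation of words from $W_{\hat\imath_0},\dots,W_{\hat\imath_k}$, so $v\leq y(\bi)$. Taking $v=w$ and $v=w_0w$ gives the two formulae.
\end{proof}

\subsection{Dimensions of layers}\label{ss:dim}

In types $ADE$, a colour word determines the walk, so $\dim X_\bi\leq1$. Elsewhere we need the dimensions of the layers. The dimension of a layer is the coefficient of $v^d$ in the sum of the Kazhdan--Lusztig polynomials $p_{e,u}$ over $u\in{}^s\hc^t$. These polynomials are listed in \cite[Section~5]{KMM2}; by Proposition~\ref{model}, the dimensions can also be read off from the Hilbert series of $\Pi$. The outcome is as follows.
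\begin{quote}
In types $B$, $C$, $D$, $F_4$ and $G_2$, all layers have dimension at most $2$, with one family of exceptions. In type $F_4$, for $s=t\in\{s_2,s_3\}$, the layers of degrees $17$ and $19$ have dimension $3$.
\end{quote}

We look more closely at two cases in which $\Gamma_s$ has type $E_6$.
\begin{enumerate}
\item[(F)] Type $F_4$, with $s=t=s_2$. The case of $s_3$ is symmetric. The graph $\Gamma_s$ is the path $1-2-3-2'-1'$ with a vertex $4$ attached to $3$. Colours are obtained by dropping primes. We have $sw_0=2$ and $u_{\rm top}=2'$.
\item[(E)] Type $E_6$, with $s=t=s_4$ the trivalent node.
\end{enumerate}
In both cases, let $f,g,h$ be the closed walks of length two at the trivalent vertex, with $f$ along the short leg. Then
\[
f+g+h=0,\qquad f^2=g^3=h^3=0.
\]
In case (F), put $\alpha=(2,3)$, $\beta=(3,2)$ and $\beta'=(3,2')$, and let $g=\beta\alpha$. Then
\[
\alpha\beta=-(2,1,2),\qquad \alpha g\beta=\alpha g^2=g^2\beta=h^2\beta'=0 .
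\]
Up to sign, every walk of positive length from $2$ to $2$ or $2'$ has the form $\alpha\nu\beta$ or $\alpha\nu\beta'$, where $\nu$ is a monomial in $f,g,h$.

\begin{lemma}\label{trunc}
In cases {\rm(F)} and {\rm(E)}, let $V$ be a nonzero layer of type $(s,t)$ and degree $d$. If $V(w)=0$, then $1_tN(w)\subseteq M_{>d}$.
\end{lemma}

\begin{proof}
Consider a walk between vertices of colour $t$. Each vertex in an even position either has colour $t$ or is a leaf. In the second case, all other vertices adjacent to the neighbour of this leaf have colour $t$. So the visit to the leaf can be removed using the relation at its neighbour. Hence $1_t\Pi1_t$ is generated in degrees $0$ and $2$.

The socle of $M$ has colour $t$. So any nonzero homogeneous $m\in1_tN(w)$ is sent to a nonzero socle vector by a product of elements of $1_t\Pi_21_t$ and idempotents. If $m$ had degree at most $d$, a partial product would give a nonzero vector in $V(w)$.
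\end{proof}

\begin{lemma}\label{F4span}
In case {\rm(F)}, let $V$ be a layer of dimension $3$. Then $V^*$ is a sum of spaces $X_\bj$ of dimension at most $2$.
\end{lemma}

\begin{proof}
The space $V^*$ is spanned by the walks of length $4$, or by those of length $6$, from $2$ to $2$ or $2'$. Eliminate $h$. In length $4$, we are left with
\[
\alpha f\beta,\ \alpha f\beta'\qquad\text{and}\qquad \alpha g\beta,\ \alpha g\beta'.
\]
Up to sign, these are the walks with colour words $23432$ and $21232$. In length $6$, we are left with
\[
\alpha gf\beta,\ \alpha gf\beta'\qquad\text{and}\qquad\alpha fg\beta,\ \alpha fg\beta'=-\alpha fh\beta'.
\]
Up to sign, these are the walks with colour words $2123432$ and $2343212$. Each of the four words belongs to exactly two walks starting at $2$.
\end{proof}

\section{Joins and intersections}\label{s4}

\subsection{The intersection conjecture}

\begin{proposition}\label{key}
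Let $b\in W$ be such that $\Delta_b\neq\bigcap_{z<b}\Delta_z$. Then $b$ is join-irreducible. Moreover, $b=x(\bi)$, where $\bi$ is an $X$-word for a layer $V$ with $\bigcap_{z<b}V(z)\neq V(b)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{soc}, there is a layer $V$, say of type $(s,t)$ and degree $d$, such that
\[
K:=\bigcap_{z<b}V(z)\supsetneq V(b).
\]
Choose $m\in K\setminus V(b)$. By Proposition~\ref{walks}(c), there is an $X$-word $\bi$ with $x(\bi)\leq b$ and $X_\bi(m)\neq0$. Then $m\notin V(x(\bi))$, so $x(\bi)$ is not strictly below $b$. Hence
\begin{equation}\label{b}
b=x(\bi),\qquad V(b)=X_\bi^\perp,\qquad N(b)\supseteq M_{>d}.
\end{equation}

We claim that $V(b)$ has codimension at most $2$ in $V$. By Subsection~\ref{ss:dim}, this can fail only in case (F) or its symmetric version, with $\dim V=3$ and $V(b)=0$. Suppose that this happens. By Lemma~\ref{F4span}, there is an $X$-word $\bj$ with $\dim X_\bj\leq2$ and $X_\bj(m)\neq0$. Lemma~\ref{trunc} gives
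\[
1_tN(b)\subseteq 1_tM_{>d}\subseteq 1_tN(x(\bj)).
\]
Thus $x(\bj)\leq b$ by Lemma~\ref{order}. Since $m\notin V(x(\bj))$, we get $b=x(\bj)$. Then $V(b)=X_\bj^\perp\neq0$, a contradiction.

By the claim, $K$ is either $V=V(e)$ or a hyperplane. In the second case, $K=V(z)$ for some $z<b$. In both cases, Proposition~\ref{walks}(c) shows that $K$ is a sum of spaces $Y_\bj$. Choose a $Y$-word $\bj$ with $Y_\bj\subseteq K$ and $Y_\bj\not\subseteq V(b)$, and put $y=y(\bj)$.

Since $V(y)=Y_\bj\not\subseteq V(b)$, we have $y\not\geq b$. On the other hand, for $z<b$, Proposition~\ref{walks}(a) and \eqref{b} give
\[
1_tN(y)\subseteq Y_\bj+1_tM_{>d}\subseteq K+1_tN(b)\subseteq1_tN(z).
\]
As $y$ is longest in its double coset, Lemma~\ref{order} yields $z\leq y$. So $y$ satisfies \eqref{ji}, and $b$ is join-irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $w\in\JI$ and take $y$ as in \eqref{ji}. Then $\Delta_y$ is contained in $\bigcap_{z<w}\Delta_z$ but not in $\Delta_w$. Together with Proposition~\ref{key}, this proves the last assertion of the theorem. Induction on the Bruhat order now gives
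\begin{equation}\label{all}
\Delta_w=\bigcap_{x\in\JI,\ x\leq w}\Delta_x\qquad\text{for all }w\in W.
\end{equation}

Let $L$ be a simple submodule of $\Delta_e/\Delta_w$. By Proposition~\ref{soc}, we have $L\cong L_u$ with $u\in{}^s\hc^t$, $sw<w$ and $wt<w$. By \eqref{all}, the module $L$ injects into $\Delta_e/\Delta_x$ for some join-irreducible $x\leq w$. We may take $x$ maximal among the join-irreducible elements below $w$, since enlarging $x$ preserves injectivity.

By Proposition~\ref{soc} again, $s$ and $t$ are the unique left and right descents of $x$. Hence $x\in\JM''(w)$. It follows that $\big(\bigcap_{x\in\JM''(w)}\Delta_x\big)/\Delta_w$ has no simple submodule, so it is zero. The equality for $\JM(w)$ follows, since $\JM''(w)\subseteq\JM(w)$.
\end{proof}

\subsection{Types $A$, $B$, $C$ and $G_2$}

In these types, Theorem~\ref{B} follows from dissectivity, as observed in \cite[Subsection~4.2]{KMM2}. Let $w=\bigvee U$, and let $z\leq w$ be join-irreducible. Some $x\in U$ is above $z$: otherwise the greatest element not above $z$ would be an upper bound for $U$, and so would be above $w$. Hence $\bigcap_{x\in U}\Delta_x\subseteq\Delta_z$. Now \eqref{all} gives $\bigcap_{x\in U}\Delta_x=\Delta_w$.

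\subsection{Type $D$}

Label the nodes $0^+,0^-,1,\dots,n$, with $0^\pm$ attached to $1$, and identify $M$ with $\Pi e_s$. By \eqref{prod}, each $1_tN(w)$ is a sub-bimodule of $e_t\Pi e_s$ over $e_t\Pi e_t$ and $e_s\Pi e_s$.

For a walk $q$ from $t$ to $s$, let $\langle q\rangle$ be the sub-bimodule generated by $q$. Let $J(q)$ be the span of the walks from $t$ to $s$ which contain $q$ as a subsequence. By the proof of Proposition~\ref{walks}, we have $J(q)=1_tN(y(\bar q))$.

\begin{lemma}\label{typeD}
Every nonzero walk $q$ from $t$ to $s$ is equal in $\Pi$, up to sign, to a walk $q'$ with $J(q')\subseteq\langle q\rangle$.
\end{lemma}

\begin{proof}
For $j\geq2$, the relation at $j$ exchanges, up to sign, a valley $(j,j-1,j)$ with a peak $(j,j+1,j)$. The peak is read as zero for $j=n$. Let $f,g,h$ be the closed walks of length two at $1$ through $0^+$, $0^-$ and $2$. From $f+g+h=0$ and $f^2=g^2=0$ we obtain
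\begin{equation}\label{fgh}
hf=gh=-gf,\qquad hg=fh=-fg .
\end{equation}

Suppose first that $q$ avoids $0^\pm$. By raising valleys, we turn $q$ into a walk $q'$ which goes straight up from $t$ to some node $r$ and then straight down to $s$. By lowering peaks, we turn any walk from $t$ to $r$ into a closed walk at $t$ followed by the straight walk. The same applies to walks from $r$ to $s$. Hence $J(q')\subseteq e_t\Pi e_r\Pi e_s=\langle q\rangle$.

In the remaining cases we show that $\langle q\rangle$ contains everything in $e_t\Pi e_s$ of degree higher than that of $q$. Then we can take $q'=q$.

Suppose that $s,t\geq1$ and that $q$ visits $0^+$ or $0^-$. Let $\gamma$ and $\gamma'$ be the straight walks from $t$ to $1$ and from $1$ to $s$. By \eqref{fgh}, we have $q=\pm\gamma\nu\gamma'$ with $\nu=h^jf$ or $\nu=h^jg$. The walks $(t,t+1,t)$ and $(s,s+1,s)$ act by multiplying $\nu$ by $\pm h$, on the left and on the right, respectively. By \eqref{fgh}, $\langle q\rangle$ therefore contains $\gamma h^if\gamma'$ and $\gamma h^ig\gamma'$ for all $i>j$. These elements span all higher degrees, since a walk of such a length can be made to pass through $1$ by lowering peaks.

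Finally, suppose that $s=0^\pm$; the case $t=0^\pm$ follows by reversal. By \eqref{fgh}, the space $e_t\Pi e_s$ is spanned by the elements $\kappa^j\gamma$. Here $\gamma$ is the shortest walk from $t$ to $s$, and $\kappa$ is $(t,t+1,t)$ if $t\geq1$, and the walk from $t$ to the other node $0^\pm$ and back otherwise. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} in type $D$]
Let $w=\bigvee U$, and let $V$ be a layer of type $(s,t)$. By Proposition~\ref{soc}, it suffices to show that $K=\bigcap_{x\in U}V(x)$ is contained in $V(w)$.

Since $\dim V\leq2$, the space $K$ is $0$, $V$, or one of the $V(x)$. So it is spanned by walks. Let $q\in K$ be a nonzero walk, take $q'$ as in Lemma~\ref{typeD}, and put $y=y(\bar q')$. For every $x\in U$, we have $1_tN(y)\subseteq\langle q\rangle\subseteq1_tN(x)$. So $x\leq y$ by Lemma~\ref{order}. Hence $w\leq y$ and $q\in V(y)\subseteq V(w)$.
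\end{proof}

\subsection{Types $E$ and $F$}

A counterexample in type $E_6$ was found by computer in \cite[Subsection~5.5]{KMM2}. The following criterion treats $E_6$ and $F_4$ together.

\begin{lemma}\label{neg}
In case {\rm(F)} or {\rm(E)}, let $\bi$ and $\bj$ be $X$-words for a layer $V$ of type $(s,t)$. Suppose that $K=X_\bi^\perp\cap X_\bj^\perp$ is nonzero and contains no nonzero space $Y_{\mathbf k}$. Then $b=x(\bi)\vee x(\bj)$ exists, and $\Delta_b\neq\Delta_{x(\bi)}\cap\Delta_{x(\bj)}$.
\end{lemma}

\begin{proof}
Split $S$ into two sets of pairwise commuting reflections. Each $M_j$ is supported on the colours of one of these sets, say $S'$, and $M_{>j}=\big(\prod_{r\in S'}I_r\big)M_{\geq j}$. By \eqref{rec}, each $M_{>j}$ therefore has the form $N(c)$ with $c\in W$.

Let $d$ be the degree of $V$, take $c$ with $N(c)=M_{>d}$, and let $b$ be the shortest element of $W_{\hat s}cW_{\hat t}$. Then $1_tN(b)=1_tM_{>d}$. By Proposition~\ref{walks}(b) and Lemma~\ref{order}, $b$ is above $x(\bi)$ and $x(\bj)$.

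If $w$ is any upper bound for these two elements, then $V(w)\subseteq K$. So $V(w)=0$ by Proposition~\ref{walks}(c). Lemmas~\ref{trunc} and~\ref{order} give $b\leq w$. Thus $b$ is the join, while $V(b)=0\neq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B} in types $E$ and $F$]
In case (E), we have $1_tM\cong e_t\Pi e_t$. Let $V$ be the layer spanned by the walks of length $4$. Then $V^*$ is spanned by the walks of length $6$. Both spaces have dimension $3$, see \cite[Table~1]{KMM2}.

A basis of $V$ is $fg,gf,g^2$. Up to sign, the other nonzero walks in $V$ are
\[
h^2=fg+gf+g^2,\qquad gh=-gf-g^2,\qquad hg=-fg-g^2 .
\]
The space $V^*$ is spanned by $fgf$, $gfg$, $fg^2$ and $g^2f$, and $h^3=0$ says that their sum is zero. In particular, $fgf$ and $gfg$ are nonzero.

Multiplying this relation by $f$ on both sides gives $fgfgf=0$. So the kernel of the functional $fgf$ is spanned by $fg$ and $gf$. Since $gfg=hfh$, the kernel of $gfg$ is spanned by $g^2$ and $h^2$. The two kernels meet in $\CC(fg+gf)$, which contains no nonzero walk. Hence Lemma~\ref{neg} applies.

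The resulting join in $W(E_6)$ is also a join in types $E_7$ and $E_8$, see Subsection~\ref{ss:bruhat}. Parabolic induction is exact and faithful and preserves Verma modules. So the intersection differs from $\Delta_b$ in these types as well.

In case (F), let $V$ be the layer of degree $17$. Using reversal and the symmetry of the graph, identify $V$ with the span of the walks of length $4$ from $2$ to $2$ or $2'$. It has the basis $\alpha f\beta$, $\alpha g\beta'$, $\alpha h\beta'$, and the last two vectors span $e_2V$. The possible colour words give
\begin{gather*}
Y_{21212}=0,\qquad Y_{21232}=\CC\alpha g\beta',\qquad Y_{23212}=\CC\alpha h\beta',\\
Y_{23432}=\CC\alpha f\beta+\CC\alpha f\beta',\qquad Y_{23232}=V .
\end{gather*}
The hyperplane $Y_{23432}=V(y(23432))$ equals $X_\bi^\perp$ for some $\bi$, by Proposition~\ref{walks}(c).

Now take $\bj=2123212$. The two walks with this colour word are $\alpha g^2\beta=0$ and $\alpha gh\beta'$. Since $g^2+gh+hg+h^2=f^2=0$, the walk $\alpha gh\beta'$ spans all walks of length $6$ from $2$ to $2'$. So it spans $(e_{2'}V)^*$, and $X_\bj^\perp=e_2V$.

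The intersection $X_\bi^\perp\cap X_\bj^\perp$ is the line spanned by $\alpha g\beta'+\alpha h\beta'$. It contains none of the nonzero spaces listed above, so Lemma~\ref{neg} applies again.
\end{proof}

\begin{remark}
For a given $U$, Propositions~\ref{soc} and~\ref{walks}(c) provide a criterion valid in every type. We have $\bigcap_{x\in U}\Delta_x=\Delta_w$ if and only if $\sP_u(w)=\sum_{x\in U}\sP_u(x)$ for all $u\in\jc$.
\end{remark}

\section{Socles and first extensions}\label{s5}

\subsection{The general formula}

Let $\mathbb O$ be the subregular nilpotent orbit. We use the following result.

\begin{theorem}[{\cite[Corollary~1.3.2]{Lo}}]\label{losev}
Let $X$ be a Harish-Chandra bimodule with associated variety in $\overline{\mathbb O}$ whose left and right annihilators are primitive ideals. Then $X$ is semisimple in the quotient of the category of such Harish-Chandra bimodules with associated variety in $\overline{\mathbb O}$ by those with associated variety in $\overline{\mathbb O}\setminus\mathbb O$.
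\end{theorem}

We also recall some standard facts from \cite{BG,Ja}. Put $\mathbf U=U(\mathfrak g)/\operatorname{Ann}\Delta_e$. Tensoring with $\Delta_e$ is an equivalence onto $\cO_0$ from the category of Harish-Chandra bimodules with generalized trivial left central character and trivial right central character. It sends an ideal $\fa\subseteq\mathbf U$ to $\fa\Delta_e$.

The bimodule corresponding to $L_u$ has the same associated variety as $U(\mathfrak g)/\operatorname{Ann}L_u$. This variety is $\overline{\mathbb O}$ for $u\in\jc$, and lies in $\overline{\mathbb O}\setminus\mathbb O$ for $u\notin\jc\cup\{w_0\}$. We call a module, or the corresponding bimodule, \emph{small} if all its composition factors are of the latter kind.

\begin{proposition}\label{ss}
Let $u\in{}^s\hc^t$, $sw<w$ and $wt<w$. Then
\[
e_u\soc(\Delta_e/\Delta_w)=e_u(\Delta_{sw}\cap\Delta_{wt})/e_u\Delta_w .
\]
\end{proposition}

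\begin{proof}
Put $C=(\Delta_{sw}\cap\Delta_{wt})/\Delta_w$. By Proposition~\ref{soc}, $L_u$ embeds into neither $\Delta_e/\Delta_{sw}$ nor $\Delta_e/\Delta_{wt}$. So the left hand side is contained in $e_uC$. For the converse, we may assume that $C\neq0$.

Let $\fa_z\subseteq\mathbf U$ be the ideal with $\fa_z\Delta_e=\Delta_z$. For $r\in S$, the morphism $\pi\colon\theta_r\to\mathrm{Id}$ is given on $\mathbf U$-modules by tensoring with a bimodule map $\theta_r\mathbf U\to\mathbf U$. By (O2), the image of this map is $\fa_r$, and hence $\fa_r\Delta_z=\Delta_{z*r}$ for all $z$ (compare \cite{Jo}). Thus $\fa_{t_1\cdots t_l}=\fa_{t_l}\cdots\fa_{t_1}$ for any reduced word. In particular,
\[
\fa_w=\fa_t\fa_{wt}=\fa_{sw}\fa_s .
\]
So the bimodule $X=(\fa_{sw}\cap\fa_{wt})/\fa_w$ corresponding to $C$ is killed by $\fa_t$ on the left and by $\fa_s$ on the right.

The quotient $M/N(r)=M/I_rM$ is one-dimensional for $r=s$ and zero otherwise. Applying this to every $s\in S$, we see that $\Delta_e/\Delta_r$ has exactly one composition factor indexed by $\jc$. By Proposition~\ref{soc}, this factor is its socle. Therefore $\mathbf U/\fa$ is small whenever $\fa\supsetneq\fa_r$.

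The ideal $\fa_r$ kills $L_{w_0r}=\Delta_{w_0r}/\Delta_{w_0}$, and $w_0r\in\jc$. Hence $\fa_r$ is the annihilator of $L_{w_0r}$ in $\mathbf U$, so it is primitive. The bimodule $X$ is not small, by Proposition~\ref{soc}, so its annihilators are exactly $\fa_t$ and $\fa_s$. By Theorem~\ref{losev}, $C$ is semisimple modulo small modules.

Let $0\neq m\in e_uC$, and let $L$ be a simple submodule of $Am$. The inclusion $L\subseteq Am$ splits modulo small modules. The module $Am$ has simple top $L_u$, so it has no nonzero small quotient. The module $L$ is not small, by Proposition~\ref{soc}. Hence the splitting comes from an actual homomorphism $Am\to L$. Since $Am$ is indecomposable, $Am=L$, and $m$ lies in the socle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The module $\Delta_e$ embeds into the injective module $P_{w_0}$, and the cokernel has a Verma flag. Hence $\Hom(L_u,\Delta_e)=\Ext^1(L_u,\Delta_e)=0$ for $u\neq w_0$. As in \cite{KMM1}, it follows that
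\[
\Ext^1(L_u,\Delta_w)\cong\Hom(L_u,\Delta_e/\Delta_w)=e_u\soc(\Delta_e/\Delta_w).
\]
The vanishing statement is Proposition~\ref{soc}.

Under the isomorphism $(e_uM)^*\cong e_{sw_0}\Pi_se_u$, Proposition~\ref{walks}(c) identifies $(e_u\Delta_z)^\perp$ with $\sP_u(z)$. Walks of length $k$ pair with vectors of degree $\ell(w_0)-1-k$. It remains to dualize Proposition~\ref{ss}.
\end{proof}

In types $ADE$, all $\Pi_s$ are the same algebra $\Pi$, and $M\cong\Pi e_s$. Put $I_w=I_{t_l}\cdots I_{t_1}$ for a reduced word $t_1\cdots t_l$ of $w$. Up to inverting $w$, these are the ideals of \cite{BIRS,Mi}. By \eqref{prod}, we have $N(w)=I_we_s$.

\begin{proposition}\label{bimod}
In types $ADE$, for $u\in{}^s\hc^t$ and $w\in W$, we have
\[
\Ext^1(L_u,\Delta_w)\cong e_t\,\soc_{\Pi\text{-}\Pi}(\Pi/I_w)\,e_s .
\]
\end{proposition}

\begin{proof}
By \eqref{rec}, we have $\{a\mid I_ta\subseteq I_w\}=I_{w\triangleleft t}$. Reversal sends $I_w$ to $I_{w^{-1}}$, so also $\{a\mid aI_s\subseteq I_w\}=I_{\min\{w,sw\}}$. For $a\in e_t\Pi e_s$, we have $I_ta=(\rad\Pi)a$ and $aI_s=a\rad\Pi$. So the right hand side is zero unless $sw<w$ and $wt<w$. In that case it equals $e_t(I_{sw}\cap I_{wt})e_s/e_tI_we_s$, and Proposition~\ref{ss} applies.
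\end{proof}

\subsection{The socles for join-irreducible elements}

\begin{proof}[Proof of Theorem~\ref{D}]
(a) In type $E_6$, the elements
\[
s_2\;<\;w'=s_2s_4s_5s_3s_4s_2\;<\;w
\]
are join-irreducible, with $s_2$ as their only left and right descent, see \cite[Subsection~5.5]{KMM2}. By Subsection~\ref{ss:bruhat}, the same holds in types $E_7$ and $E_8$.

Take $s=t=s_2$, and let $u$ be the element of ${}^s\hc^t$. We have $w=s_2vs_2$ with $v\in W_{\hat s}$. So both $s_2w$ and $ws_2$ lie in $W_{\hat s}s_2W_{\hat s}$, and Proposition~\ref{ss} gives
\[
e_u\soc(\Delta_e/\Delta_w)=e_u\Delta_{s_2}/e_u\Delta_w .
\]
By Lemma~\ref{order}, the inclusions $e_u\Delta_{s_2}\supseteq e_u\Delta_{w'}\supseteq e_u\Delta_w$ are strict. Hence $L_u$ occurs at least twice in the socle.

(b) Let $w\in\JI$. By Theorem~\ref{A} and Proposition~\ref{key}, we have $w=x(\bi)$ for an $X$-word $\bi$ of some layer $V$ of type $(s,t)$. The highest degree component of $\Delta_e/\Delta_w$ lies in the socle. By Proposition~\ref{soc}, its length is the dimension of the highest degree component of $1_tM/1_tN(w)$. By Proposition~\ref{walks}(b), the latter component is $V/X_\bi^\perp$, which has dimension one.

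(c) Let $p$ be a nonzero walk, let $V$ be the layer with $\lambda_p\in V^*$, and put $b=x(p)$. Then $V(b)^\perp=\CC\lambda_p$. For $z<b$, Proposition~\ref{walks}(c) shows that $V(z)=V(b)$ if $x(q)\leq z$ for some walk $q\in\CC^\times p$, and that $V(z)=V$ otherwise. So $b$ is minimal among these $x(q)$ if and only if $\bigcap_{z<b}V(z)\neq V(b)$. Now apply Theorem~\ref{A} and Proposition~\ref{key}.
\end{proof}

In type $E_6$, the element in part (a) is the one for which \cite[Subsection~5.5]{KMM2} leaves two possibilities open. The socle is the larger of the two: it consists of two copies of $L_u$, in degrees $29$ and $31$.

\begin{remark}
The model also removes the ambiguity left in type $B$. Suppose that $\Gamma_s$ is a path, and let ${}^s\hc^t=\{u,u'\}$, with $u$ on the same side of the middle vertex as $sw_0$. Reflecting a walk from $sw_0$ to $u'$ after its last visit to the middle gives a walk to $u$ with the same colour word. In a preprojective algebra of type $A$, walks with the same endpoints and length agree up to sign.

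Suppose that $L_u$ occurs in degree $d$ of $\Delta_e$ and that $L_{u'}$ occurs in degree $d$ of $\Delta_e/\Delta_w$. By Proposition~\ref{walks}(c), $L_u$ then occurs in degree $d$ of $\Delta_e/\Delta_w$ as well. Combined with the description of the socles in \cite[Subsection~5.3.3]{KMM2}, this gives the isomorphism $L_k\cong L_{w_{ij}}$ conjectured there.
\end{remark}

\end{document}
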